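\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Linking number of two random polygons]{Noncentral limit theorem for the linking number of two random polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotic law of the linking number of two independent random polygons with $n$ edges in $\RR^3$, for a class of isotropic models that includes the Gaussian and the equilateral polygon. After division by $n^{1/4}$, the linking number converges, jointly with the rescaled polygons, to a Gaussian mixture whose variance is an explicit multiple of the intersection local time of two Brownian bridges. For polygons rooted near each other we also prove a local limit theorem, which shows that the linking number vanishes with probability asymptotic to a constant times $n^{-1/4}$.
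\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a random vector in $\RR^3$ whose law $\mu$ is invariant under $O(3)$, has identity covariance matrix, and satisfies $E|\xi|^p<\infty$ for all $p\ge -1$. A {\it random polygon} is a walk of $n$ independent steps with law $\mu$, conditioned to return to its starting point, which we call the root. Consider two independent random polygons $X=(X_0,\dots,X_n)$ and $Y=(Y_0,\dots,Y_n)$, rooted at $0$ and $y_n\neq0$, with steps $\xi_i=X_{i+1}-X_i$ and $\eta_j=Y_{j+1}-Y_j$. Their {\it linking number} is the integer given by the Gauss formula
\begin{equation}\label{gauss}
\Lk(X,Y)=\sum_{i,j=0}^{n-1}\omega(X_i-Y_j,\xi_i,\eta_j),
\end{equation}
where
\[
\omega(z,\xi,\eta)=\frac1{4\pi}\int_0^1\!\!\int_0^1\frac{\det(z,\xi,\eta)}{|z+s\xi-t\eta|^3}\,ds\,dt,
\]
and $\omega=0$ if the determinant vanishes. When $\mu$ is the standard normal law we obtain the Gaussian polygon, and when $\mu$ is uniform on the sphere of radius $\sqrt3$ we obtain the equilateral polygon. These are the two classical models of an ideal ring polymer.

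The problem of finding the distribution of the linking number of two random loops goes back to Edwards \cite{Ed}, who rewrote it as a problem in quantum field theory. Much of the later work deals with the second moment. Pohl \cite{Po}, des Cloizeaux and Ball \cite{CB} and Duplantier \cite{Du} studied the mean square linking number of curves placed at random, and its relation with contacts between the curves. Tanaka \cite{Ta} used field-theoretic methods, and Marko \cite{Ma} found by scaling arguments and simulation that the mean square grows like $\sqrt n$ for two tethered ideal rings. Limit laws are known for the linking of a Brownian path with a fixed smooth curve \cite{LY}, for a regularized self-linking number of one Brownian path \cite[Chapter 7]{Yo}, and for the linking number in the Petaluma model \cite{EHLN}; see \cite{EZ} for a survey of models. To our knowledge, the limit law of \eqref{gauss} has not been obtained for Gaussian or equilateral polygons.

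Our purpose is to find this law. We prove (see Theorem \ref{main}) that if $y_n/\sqrt n\to a$, then
\[
n^{-1/4}\Lk(X,Y)\Rightarrow\sigma\sqrt\alpha\,\NN .
\]
Here $\alpha$ is the intersection local time of two Brownian bridges rooted at $0$ and $a$, $\NN$ is an independent standard normal variable, and $\sigma$ is an explicit constant. The method is borrowed from the work of Bell and Nualart \cite{BN} on the generalized Rosenblatt process. They single out one variable of a multiple integral and regard the integral as the divergence of a process of lower order. The criterion of Nourdin and Nualart \cite{NN} then yields a Gaussian mixture, because certain contractions vanish while the squared norm of that process has a random limit. We view \eqref{gauss} as a double stochastic integral and single out the steps of $X$. The process of lower order is then the magnetic field of a unit current along $Y$, integrated over an edge of $X$.

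We also obtain the individual probabilities. If $|y_n|=O(n^\gamma)$ with $\gamma<\frac14$, which covers tethered rings, a local limit theorem holds (see Theorem \ref{local}), and in particular
\[
P(\Lk(X,Y)=0)\sim\frac{E[\alpha^{-1/2}]}{\sigma\sqrt{2\pi}}\;n^{-1/4}.
\]
This needs a separate argument, based on random rotations of pairs of edges and on the known value of a Brownian intersection exponent.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $B(x,r)$ for a closed ball, and $g_t$ for the density of $N(0,tI)$ on $\RR^3$. Positive constants $c,C$ may depend on $\mu$ and on parameters that have been fixed.

\subsection{Random walks and polygons}
A {\it walk} has independent steps with law $\mu$ and a deterministic starting point. A {\it two-sided walk} is indexed by $\mathbb Z$. For a walk or polygon $X$, we denote by $X^n$ the path on $[0,1]$ that interpolates linearly the values $X^n(i/n)=X_i/\sqrt n$.

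The characteristic function $\phi(k)=E[\sinc(|k||\xi|)]$, where $\sinc x=\sin x/x$, satisfies $|\phi(k)|\le C/|k|$ and $|\phi(k)|\le1-c\min(|k|^2,1)$. Hence the sum of $n\ge4$ steps has a bounded continuous density $p_n$, and the local central limit theorem gives
\begin{equation}\label{lclt}
\sup_x|n^{3/2}p_n(\sqrt n\,x)-g_1(x)|\to0 .
\end{equation}
For large $n$, the law of the steps of a polygon is the weak limit of $\mu^{\otimes n}$ conditioned on $|\xi_0+\dots+\xi_{n-1}|\le\eps$, as $\eps\to0$. To see that the limit exists, test against a function of the first four steps times a function of the others, and recall that a convolution of two $L^2$ functions is continuous. The following properties are inherited from the conditioned laws.

\begin{itemize}
\item[(P1)] The steps are exchangeable, and the law of the polygon is invariant under reversal of its orientation. Any $m\le n-4$ steps have density $p_{n-m}(s)/p_n(0)$ with respect to $\mu^{\otimes m}$, where $s$ is their sum.
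\item[(P2)] Call a path $H=(x_0,x_1,x_2)$ with two edges a {\it hinge}, and let $H^\varphi$ be its rotation by the angle $\varphi$ about the axis from $x_0$ to $x_2$. Replacing $H_i=(X_i,X_{i+1},X_{i+2})$ by $H_i^\varphi$ preserves the law of a walk and the law of a polygon.
\end{itemize}

By (P1) and \eqref{lclt}, the law of an arc of the polygon that contains the root and has at most $4n/5$ edges is bounded by $C$ times the law of the corresponding piece of a two-sided walk. We refer to this fact as {\it domination}.

\subsection{Occupation estimates}
The first lemma is an instance of Kac's moment method.

\begin{lemma}\label{kac}
Let $X$ be a walk, $p\ge1$ an integer and $r,R\ge1$. The following bounds are uniform in the starting point.
\begin{itemize}
\item[(a)] For every $y$, we have $\|\#\{i\ge0:|X_i-y|\le r\}\|_p\le C_pr^2$.
\item[(b)] For a finite family of points $z_j$, put $\Lambda=\sup_x\sum_j(1+|x-z_j|)^{-1}$. Then
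\[
\big\|\#\{(i,j):i\ge0,\ |X_i-z_j|\le R+|\xi_i|\}\big\|_p\le C_{p,R}\,\Lambda .
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $i\ge8$ steps add up to $x$, one of the two halves has a sum of norm at least $|x|/2$. So \eqref{lclt} and Chebyshev's inequality give $p_i(x)\le Ci^{-3/2}\min(1,i|x|^{-2})$, and $\sum_{i\ge8}p_i(x)\le C/|x|$. Integrating, and using Markov's inequality for $i<8$, we get
\begin{equation}\label{green}
\sum_{i\ge0}P(|X_i-y|\le r)\le\frac{Cr^3}{r+|X_0-y|},\qquad r\ge1 .
\end{equation}
Both variables in the statement have the form $\sum_iV_i$ with $V_i=V(X_i,\xi_i)\ge0$. Expand the $p$th power, group equal indices, and apply the Markov property at the distinct indices in increasing order. It then suffices to show that $E\sum_iV_i^q\le C\lambda^q$ for $1\le q\le p$ and all starting points, where $\lambda=r^2$ in (a) and $\lambda=\Lambda$ in (b). In case (a) this follows from \eqref{green}. In case (b), use $V_i^q\le(1+R+|\xi_i|)^{q-1}\Lambda^{q-1}V_i$, the independence of $\xi_i$ and $X_i$, and \eqref{green} with $r=R+|\xi|$.
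\end{proof}

\begin{lemma}\label{frost}
Let $Y$ be a two-sided walk, $I$ a set of $m$ consecutive integers, and $J$ any random subset of $I$. Put
\[
D(r)=\sup_x\#\{j\in I:|Y_j-x|\le r\},\qquad\Lambda(J)=\sup_x\sum_{j\in J}\frac1{1+|x-Y_j|}.
\]
For every integer $p\ge4$, all $r\ge1$ and all $\kappa\in[m^{-1/2},1]$,
\[
\|D(r)\|_p\le C_pr^{2-2/p}m^{1/p},\qquad
\|\Lambda(J)\|_p\le C_p\sqrt{\kappa m}+\frac{\|\#J\|_p}{\kappa\sqrt m}.
\]
In particular, $\|\Lambda(I)\|_p\le C_p\sqrt m$.
\end{lemma}

\begin{proof}
Considering the points in a most occupied ball, we see that
\[
D(r)^p\le\sum_{j\in I}\big(\#\{l:|Y_l-Y_j|\le2r\}\big)^{p-1}.
\]
Lemma \ref{kac}(a), applied forward and backward from $j$, gives the first bound. The second follows from
$\Lambda(J)\le C\sum_rD(r)/r+\#J/(\kappa\sqrt m)$, where $r$ runs over the powers of two in $[1,2\kappa\sqrt m]$.
\end{proof}

\subsection{Intersection local time}
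Let $W,W'$ be independent Brownian motions in $\RR^3$. For a rectangle $A\subset[0,1]^2$, their intersection local time is
\begin{equation}\label{ilt}
\alpha(A)=\lim_{\delta\to0}\int_Ag_\delta(W_s-W'_t)\,ds\,dt,
\end{equation}
and we put $\alpha=\alpha([0,1]^2)$. The limit exists in $L^2(\Omega)$; see \cite[Chapter 2]{Ch}. The Fourier estimate in the next proof, with integrals in place of sums, shows that the convergence is uniform in the starting points. Thus $\alpha(A)$ depends continuously on them in $L^2(\Omega)$. The same definition applies to two independent Brownian bridges, since each half of a bridge, run from the root, has a bounded density with respect to Wiener measure.

For independent walks $X,Y$, put $L_n(v)=n^{-1/2}\sum_{i,j=0}^{n-1}v(X_i-Y_j)$. The next result is classical for lattice walks \cite[Chapter 5]{Ch}.

\begin{lemma}\label{lln}
Suppose that $X_0/\sqrt n$ and $Y_0/\sqrt n$ converge, and let $W,W'$ start at their limits. If $v$ is bounded and integrable, then
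\[
(X^n,Y^n,L_n(v))\Rightarrow\Big(W,W',\alpha\int v\Big).
\]
The convergence holds jointly for the pairs in any finite family of independent walks.
\end{lemma}

\begin{proof}
By Donsker's theorem, $L_n(g_{\delta n})$ converges jointly with the paths to the integral in \eqref{ilt} over $[0,1]^2$. So it is enough to prove that $w=v-g_{\delta n}\int v$ satisfies
\[
\lim_{\delta\to0}\limsup_nE|L_n(w)|=0 .
\]
From \eqref{lclt} we get
\begin{equation}\label{first}
E|L_n(v)|\le C\big(\|v\|_{L^1}+n^{-1/2}\|v\|_{L^\infty}\big),
\end{equation}
and we may therefore assume that $v$ is smooth with compact support. Put
\[
G(k)=\sum_{l=0}^{n-1}|\phi(k)|^l\le C+\frac{Cn}{1+n|k|^2}.
\]
We have $|E\sum_{i,i'<n}e^{\ii k\cdot X_i-\ii k'\cdot X_{i'}}|\le G(k-k')(G(k)+G(k'))$, and the same holds for $Y$. Fourier inversion gives
\begin{align*}
E[L_n(w)^2]&\le\frac Cn\iint|\hat w(k)\hat w(k')|\,G(k-k')^2G(k)^2\,dk\,dk'\\
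&\le C\Big(\frac{\|\hat w\|_{L^1}}{\sqrt n}+\|\hat w\|_{L^\infty}\Big)
\Big(\frac{\|\hat w\|_{L^1}}{\sqrt n}+\int\frac{|\hat w(q/\sqrt n)|}{(1+|q|^2)^2}\,dq\Big).
\end{align*}
The upper limit in $n$ is at most $C_v\int(1-e^{-\delta|q|^2/2})(1+|q|^2)^{-2}dq$, which tends to zero with $\delta$.
\end{proof}

We include a proof of the following known fact.

\begin{lemma}\label{pos}
Let $0<s<t\le1$. Almost surely, if $W[0,s]$ meets $W'[0,s]$, then $\alpha([0,t]^2)>0$.
\end{lemma}

\begin{proof}
Let $h(z)$ be the probability that $\alpha([0,t-s]^2)=0$ when $W_0-W_0'=z$. Scaling and Blumenthal's law give $h(0)=0$. By continuity in the starting points, $h(z)\to0$ as $z\to0$.

Let $A=\{\alpha([0,t]^2)=0\}$ and let $\FF_r,\FF'_r$ be the filtrations of $W,W'$. All times below are rational. A nonnegative martingale has positive infimum on the event that its limit is positive. Hence $Z=\inf_{r'}P(A|\FF_\infty\vee\FF'_{r'})$ is positive on $A$, and so is $Z'=\inf_rE[Z|\FF_r\vee\FF'_\infty]$. By independence and the Markov property, for $r,r'\le s$,
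\[
Z'\le P(A|\FF_r\vee\FF'_{r'})\le h(W_r-W'_{r'}).
\]
Thus on $A$ the two paths stay at positive distance up to time $s$.
\end{proof}

Finally, we recall that the intersection exponent of one Brownian path against two equals $1$ in dimension three (Lawler \cite[Chapters 3 and 5]{La}, Burdzy and Lawler \cite{BL}). Precisely, stop three independent Brownian motions when they leave $B(0,r)$. The supremum, over starting points in $B(0,1)$, of the probability that the first path avoids the other two is $r^{-1+o(1)}$ as $r\to\infty$.

Now let three such motions start in $B(0,\rho)$, with $\rho\le1$, and let $\alpha',\alpha''$ be the intersection local times on $[0,1]^2$ of the first with the other two. Each motion leaves $B(0,\rho^{\eps/2})$ before time $\frac12$, except with probability $Ce^{-c\rho^{-\eps}}$. Scaling and Lemma \ref{pos} therefore give, for every $\eps\in(0,1)$,
\begin{equation}\label{expo}
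P(\alpha'+\alpha''=0)\le C_\eps\,\rho^{1-\eps}.
\end{equation}

\section{Noncentral limit theorems for double stochastic sums}

In this section $X,Y$ are independent walks as in Lemma \ref{lln}, and $\GG_i=\sigma(Y,\xi_0,\dots,\xi_{i-1})$. We begin with a discrete counterpart, for adapted integrands, of the criterion from \cite{NN} that is used in \cite{BN}. It is a form of the martingale central limit theorem \cite[Chapter 3]{HH}. Joint convergence with the paths plays the role of stable convergence.

\begin{theorem}\label{crit}
Let $F_n=\sum_{i=0}^{n-1}u_i$, where $u_i=u_{n,i}$ is $\GG_{i+1}$-measurable and $E[u_i|\GG_i]=0$. Put $s_i^2=E[u_i^2|\GG_i]$ and $Q_n=\sum_is_i^2$. Suppose that:
\begin{itemize}
\item[(i)] $n^{-1/2}\sum_i|E[u_i\xi_i|\GG_i]|\to0$ in probability.
\item[(ii)] $\sum_iE[u_i^4]\to0$.
\item[(iii)] $(X^n,Y^n,Q_n)\Rightarrow(W,W',Q)$, where $Q$ is a measurable function of $(W,W')$.
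\end{itemize}
Then $(X^n,Y^n,F_n)\Rightarrow(W,W',\sqrt Q\,\NN)$, with $\NN$ independent of $(W,W')$.
\end{theorem}

\begin{proof}
Fix $K>0$, and set $\tilde u_i=u_i\mathbf 1_{\{s_0^2+\dots+s_i^2\le K\}}$. Define $\tilde F_n$ and $\tilde Q_n$ from the $\tilde u_i$. Then $\tilde Q_n\le K$ and $|\tilde Q_n-Q_n\wedge K|\le\max_is_i^2$, which tends to zero in probability by (ii). As $\tilde F_n$ is bounded in $L^2$, we can consider a subsequential limit $(W,W',Q,\tilde F)$ of $(X^n,Y^n,Q_n,\tilde F_n)$.

Take $\lambda\in\RR$, a step function $h:[0,1]\to\RR^3$ and a bounded continuous functional $\Psi$. Put $d_i=\lambda\tilde u_i+n^{-1/2}h(i/n)\cdot\xi_i$ and $q_i=E[d_i^2|\GG_i]$. The sum $\sum_iq_i$ is bounded by a constant, and by (i) it differs from $\lambda^2\tilde Q_n+\int|h|^2$ by a term that tends to zero in probability. Moreover,
\[
|E[e^{\ii d_i}|\GG_i]-e^{-q_i/2}|\le E[|d_i|^3+d_i^4\,|\,\GG_i],
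\]
and $\sum_iE[|d_i|^3+d_i^4]\to0$ by (ii) and the Cauchy--Schwarz inequality. Since $Y$ is $\GG_0$-measurable, a telescoping sum shows that
\[
E\Big[\Psi(Y^n)\exp\Big(\ii\sum_id_i+\frac12\sum_iq_i\Big)\Big]-E[\Psi(Y^n)]\to0 .
\]
In the limit this reads
\[
E\big[\Psi(W')e^{\ii\int h\cdot dW}e^{\ii\lambda\tilde F+\lambda^2(Q\wedge K)/2}\big]=E\big[\Psi(W')e^{\ii\int h\cdot dW}\big].
\]
As $\Psi$ and $h$ are arbitrary, the law of $\tilde F$ given $(W,W')$ is $N(0,Q\wedge K)$. It remains to let $K\to\infty$, using $P(F_n\ne\tilde F_n)\le P(Q_n>K)$.
\end{proof}

We apply this criterion to double sums whose kernel is centered in each step.

\begin{theorem}\label{double}
Let $f:(\RR^3)^3\to\RR$ be bounded and measurable, and let $\xi,\eta$ be independent with law $\mu$. Suppose that:
\begin{itemize}
\item[(i)] $E[f(z,\xi,x)]=E[f(z,x,\eta)]=0$ for all $z,x\in\RR^3$.
\item[(ii)] The function $v(z)=E[f(z,\xi,\eta)^2]$ has a finite integral $\sigma^2$.
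\end{itemize}
Then $F_n=n^{-1/4}\sum_{i,j=0}^{n-1}f(X_i-Y_j,\xi_i,\eta_j)$ satisfies
\[
(X^n,Y^n,F_n)\Rightarrow(W,W',\sigma\sqrt\alpha\,\NN),
\]
with $\NN$ independent of $(W,W')$, and the variables $F_n^2$ are uniformly integrable.
\end{theorem}

\begin{proof}
By (i), distinct terms of the double sum are orthogonal. For every deterministic finite set $A$ of pairs of indices we get
\begin{equation}\label{iso}
E\Big|\sum_{(i,j)\in A}f(X_i-Y_j,\xi_i,\eta_j)\Big|^2=\sum_{(i,j)\in A}E[v(X_i-Y_j)]\le C\sum_{(i,j)\in A}(1+i+j)^{-3/2}.
\end{equation}
Replace $f$ by $f\mathbf 1_{\{|z|\le R\}}$, which also satisfies (i). By the identity in \eqref{iso} and by \eqref{first}, the mean square change in $F_n$ has upper limit at most $C\int_{|z|>R}v$. For both assertions, then, we may assume that $f$ vanishes for $|z|>R$.

Let $N$ be the number of pairs $(i,j)$, $0\le i,j<n$, with $|X_i-Y_j|\le R$. Let $\nu_i$ and $\nu'_j$ count those with a given first or second index, and let $D$ be the maximum of all the $\nu_i$ and $\nu_j'$. Lemmas \ref{kac}(b) and \ref{frost} give $\|N\|_2\le C\sqrt n$ and $\|D\|_{12}\le Cn^{1/12}$. Therefore
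\begin{equation}\label{ND}
E[ND^3]\le Cn^{3/4}.
\end{equation}
We single out the steps of $X$ by writing
\[
F_n=\sum_iu_i,\qquad u_i=n^{-1/4}\sum_jf(X_i-Y_j,\xi_i,\eta_j).
\]
Since $|u_i|\le Cn^{-1/4}\nu_i$, the quantity in condition (i) of Theorem \ref{crit} is at most $Cn^{-3/4}N$, and that in condition (ii) is at most $Cn^{-1}E[ND^3]$. Both conditions hold.

For condition (iii), observe that $Q_n=n^{-1/2}\sum_{j,l}\Gamma_{jl}$, where
\[
\Gamma_{jl}=\sum_i\int f(X_i-Y_j,x,\eta_j)f(X_i-Y_l,x,\eta_l)\,\mu(dx)
\]
is the contraction of the kernel with itself in the distinguished variable. Thus
\[
Q_n=L_n(v)+n^{-1/2}\sum_j\Delta_j,\qquad\Delta_j=\Gamma_{jj}-\sum_iv(X_i-Y_j)+2\sum_{l<j}\Gamma_{jl}.
\]
The $\Delta_j$ are martingale differences for the filtration generated by $X$ and the successive steps of $Y$, and $|\Delta_j|\le C\nu'_jD$. By \eqref{ND},
\[
E|Q_n-L_n(v)|^2\le Cn^{-1}E[ND^3]\to0 .
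\]
Lemma \ref{lln} now gives condition (iii) with $Q=\sigma^2\alpha$.

Finally, $L_n(v)\le CN/\sqrt n$, so $Q_n$ is bounded in $L^2$. Rosenthal's inequality $E[F_n^4]\le C(E[Q_n^2]+\sum_iE[u_i^4])$ (see \cite[Chapter 2]{HH}) gives the uniform integrability.
\end{proof}

\section{Linking number of random polygons}

We return to the polygons of the Introduction. They are almost surely disjoint. Indeed, by (P1) it suffices to check this for two walks with different starting points, and there $\det(X_i-Y_j,\xi_i,\eta_j)\neq0$ almost surely. The first lemma shows that Theorem \ref{double} applies to the Gauss kernel, and identifies the constant.

\begin{lemma}\label{const}
The function $\omega$ satisfies the hypotheses of Theorem \ref{double}, with
\begin{equation}\label{sigma}
\sigma^2=\frac1\pi E\Big[(\xi^{(1)}\eta^{(1)})^2\,\frac{3V-U}{3V^2}\Big]>0 .
\end{equation}
Here superscripts denote coordinates, and $U$ and $V$ are the minimum and the maximum of $|\xi^{(3)}|$ and $|\eta^{(3)}|$. For the equilateral and Gaussian polygons, respectively,
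\[
\sigma^2=\frac{47\sqrt3}{60\pi},\qquad\sigma^2=\Big(\frac2\pi\Big)^{3/2}\Big(\log(1+\sqrt2)-\frac{\sqrt2-1}3\Big).
\]
\end{lemma}

\begin{proof}
The number $4\pi|\omega|$ is the solid angle under which a parallelogram is seen from the origin, so $|\omega|\le\frac12$. Also $|\omega|\le C|\xi||\eta||z|^{-2}$ if $|z|\ge2(|\xi|+|\eta|)$. Hence $v(z)\le C(1+|z|)^{-4}$. Reflecting $\xi$ in a plane containing $z$ and $\eta$ changes the sign of $\omega$, and the same is true with $\xi$ and $\eta$ exchanged. This proves the centering.

The Fourier transform of $z/(4\pi|z|^3)$ is $-\ii k/|k|^2$, so the transform of $\omega$ in the variable $z$ satisfies
\[
|\hat\omega(k)|^2=|k|^{-4}\det(k,\xi,\eta)^2\sinc^2(k\cdot\xi/2)\sinc^2(k\cdot\eta/2).
\]
By isotropy, the expectation can be computed with $k$ along the third axis. It equals $2|k|^{-2}\psi(|k|)^2$, where $\psi(r)=E[(\xi^{(1)})^2\sinc^2(r\xi^{(3)}/2)]$. Plancherel's identity gives $\sigma^2=\pi^{-2}\int_0^\infty\psi^2$. The function $\sinc^2(rU/2)$ is the Fourier transform of $U^{-1}(1-|x|/U)_+$, and therefore
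\[
\int_0^\infty\sinc^2(rU/2)\sinc^2(rV/2)\,dr=\pi\,\frac{3V-U}{3V^2}.
\]
This proves \eqref{sigma}. In the equilateral case the expectation in \eqref{sigma} is
\[
\frac{3\sqrt3}2\int_0^1\!\!\int_0^t(1-s^2)(1-t^2)\frac{3t-s}{3t^2}\,ds\,dt=\frac{47\sqrt3}{60}.
\]
In the Gaussian case, polar coordinates turn it into $\sqrt{8/\pi}\int_0^{\pi/4}(1-\frac13\tan\varphi)\sec\varphi\,d\varphi$.
\end{proof}

We can now state our main theorem. Let $\beta,\beta'$ be independent Brownian bridges of duration one in $\RR^3$, rooted at $0$ and $a$. From now on $\alpha$ denotes their intersection local time.

\begin{theorem}\label{main}
Suppose that $y_n/\sqrt n\to a$, and let $\sigma$ be given by \eqref{sigma}. Then
\[
\big(X^n,Y^n,n^{-1/4}\Lk(X,Y)\big)\Rightarrow\big(\beta,\beta',\sigma\sqrt\alpha\,\NN\big),
\]
where $\NN$ is a standard normal variable independent of $(\beta,\beta')$. Moreover,
\[
n^{-1/2}E[\Lk(X,Y)^2]\to\sigma^2E[\alpha]=\sigma^2\int_0^1\!\!\int_0^1g_{s(1-s)+t(1-t)}(a)\,ds\,dt .
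\]
\end{theorem}

\begin{proof}
Fix $\eps\in(0,\frac14)$ and $m=\lfloor(1-\eps)n\rfloor$. Write $\Lk(X,Y)=A_n+R_n$, where $A_n$ collects the terms of \eqref{gauss} with $i,j<m$.

\medskip\noindent{\it Step 1.}
By (P1), the first $m$ steps of $X$ have density $p_{n-m}(X_m-X_0)/p_n(0)$ with respect to those of a walk. As a function of $(X_m-X_0)/\sqrt n$, this density converges uniformly to the bounded continuous function $g_\eps/g_1(0)$. The limit is the density of the bridge on $[0,1-\eps]$ with respect to Wiener measure. The same holds for $Y$. Applying Theorem \ref{double} to walks of $m$ steps and inserting the two densities, we obtain
\[
n^{-1/4}A_n\Rightarrow\sigma\sqrt{\alpha([0,1-\eps]^2)}\,\NN,
\]
jointly with the paths on $[0,1-\eps]$.

\medskip\noindent{\it Step 2.}
Split the terms of $R_n$ into four groups, according to the halves of $X$ and $Y$ that contain the two edges. In each group, reverse the orientation of any polygon whose second half is involved. This can only change the sign of the group. Now only first halves appear, and in every term one of the indices is at most $\eps n+1$. Domination and \eqref{iso} give
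\[
E[R_n^2]\le C\sum_{i\le\eps n+1}\sum_{j\ge0}(1+i+j)^{-3/2}\le C\sqrt{\eps n+1}.
\]
Reversal, domination and Doob's inequality also show that the oscillations of $X^n$ and $Y^n$ on $[1-\eps,1]$ have mean square $O(\eps+1/n)$. Since $\alpha([0,1-\eps]^2)\to\alpha$ in $L^1$ as $\eps\to0$, the convergence in law follows.

\medskip\noindent{\it Step 3.}
Split the whole sum \eqref{gauss} into four groups in the same way. Up to one row or column, whose mean square is bounded by \eqref{iso}, each group is a sum of the type considered in Theorem \ref{double}. By domination, $n^{-1/2}\Lk(X,Y)^2$ is uniformly integrable, and the second moments converge.
\end{proof}

If the bridges are disjoint, then $\alpha=0$ and they have a linking number of their own. This leads to the limit of the linking probability.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, for every integer $k$,
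\[
P(\Lk(X,Y)=k)\to P\big(\beta[0,1]\cap\beta'[0,1]=\emptyset,\ \Lk(\beta,\beta')=k\big).
\]
\end{corollary}

\begin{proof}
By Skorohod's representation we may assume that the convergence in Theorem \ref{main} is almost sure. If the bridges are disjoint, then $\Lk(X,Y)=\Lk(\beta,\beta')$ for large $n$, by homotopy invariance. If they meet, then $\alpha>0$ almost surely. This follows from Lemma \ref{pos} with $s=\frac12$ and $t=\frac34$, using absolute continuity on $[0,\frac34]$ and reversal of the bridges. In that case $|\Lk(X,Y)|\to\infty$.
\end{proof}

For $a=0$ the limit in Corollary \ref{cor} is zero, and we turn to the exact order of these probabilities. Three lemmas are needed. The first says that the polygons come close to each other many times. For a walk $X$, and a two-sided walk or polygon $Y$ (indexed modulo $n$), put
\[
N_m=\#\{(i,j):0\le i<m,\ |j|<m,\ |X_i-Y_j|\le1\}.
\]
The idea of controlling a lower tail of this kind by an intersection exponent is used by Klenke and M\"orters \cite{KM} for Brownian motion.

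\begin{lemma}\label{scales}
For every $b\in(0,1)$ there are integers $L\ge2$ and $m_*$, and a number $u>0$, with the following property. Let $m_0\ge m_*$ and $m_k=L^{2k}m_0$. If $X$ is a walk from $0$ and $Y$ is an independent two-sided walk with $|Y_0|\le\sqrt{m_0}$, then for all $\ell\ge1$,
\[
P\big(N_{m_k}<u\sqrt{m_k}\ \text{ for }k=1,\dots,\ell\big)\le CL^{-b\ell}.
\]
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1)$ with $(1-\eps)^2>b$. Consider three independent walks started in $B(0,\rho\sqrt m)$. Let $N'$ count the pairs, formed by one of the first $m$ vertices of the first walk and one of the first $m$ vertices of another, that are at distance at most $1$. We claim that for every $L$ there are $u>0$ and $m_*$ such that
\begin{equation}\label{one}
P(N'<2u\sqrt m)\le C_\eps\rho^{1-\eps}+1/L\qquad(m\ge m_*,\ \rho>0),
\end{equation}
where $C_\eps\ge1$ is the constant in \eqref{expo}. Only $\rho\le1$ matters. If the claim failed, there would be counterexamples with $m\to\infty$ and $u\to0$, along which $\rho$ and the rescaled starting points converge. By Lemma \ref{lln}, $N'/\sqrt m\Rightarrow\frac{4\pi}3(\alpha'+\alpha'')$ along this sequence, which contradicts \eqref{expo}.

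Let $\FF_k$ be generated by the vertices with indices of modulus at most $m_k$, and put
\[
Z_k=1+m_k^{-1/2}\max(|X_{m_k}|,|Y_{m_k}|,|Y_{-m_k}|),\qquad A_k=\{N_{m_k}<u\sqrt{m_k}\}.
\]
Apply \eqref{one} to the three walks that continue from these points, with $m=m_{k+1}-m_k\ge m_{k+1}/4$ and $\rho=2Z_k/L$. We get $P(A_{k+1}|\FF_k)\le C(Z_k/L)^{1-\eps}$. Furthermore $Z_{k+1}\le Z_k/L+\Delta$, where $\Delta$ is independent of $\FF_k$ and each of its moments is bounded uniformly in $k$ and $L$. H\"older's inequality yields
\[
E[Z_{k+1}\mathbf 1_{A_{k+1}}|\FF_k]\le Z_k/L+C(Z_k/L)^{(1-\eps)^2}\le CL^{-(1-\eps)^2}Z_k .
\]
Here $C$ does not depend on $L$, so we can fix $L$ such that the right side is at most $L^{-b}Z_k$. Iterating, and using $Z_\ell\ge1$ and $E[Z_0]\le C$, we obtain the result.
\end{proof}

A close approach is useful only if the effect of one edge of $Y$ is not cancelled by other edges. Fix $0<r_1<r_2$ with $P(r_1\le|\xi|\le r_2)>0$, and set $R=2r_2+2$. Let $e_j$ be the edge from $Y_j$ to $Y_{j+1}$, and let $z_j$ be its point at distance $\min(|\eta_j|/2,1)$ from $Y_j$. Given an integer $T\ge2$, we call $j$ {\it regular} if at most $T$ edges of $Y$ meet $B(Y_j,R)$ and no edge other than $e_j$ meets $B(z_j,T^{-5})$.

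\begin{lemma}\label{irreg}
Let $Y$ be a random polygon and $X$ an independent walk. Let $N_m^*$ be the number of pairs $(i,j)$ counted by $N_m$ for which $j$ is not regular. If $T^{3/2}\le m\le n/8$, then for every integer $p\ge4$,
\[
\|N_m^*\|_p\le C_pT^{-1/6}\sqrt m .
\]
\end{lemma}

\begin{proof}
Cut the integers into blocks of length $T$. If $j$ is not regular, then one of the following occurs.
\begin{itemize}
\item[(I)] An edge outside the block of $j$ meets $B(Y_j,R)$.
\item[(II)] Another edge of the block of $j$ meets $B(z_j,T^{-5})$.
\end{itemize}
The edge in question belongs to one of the arcs with indices in $[-n/2,n/4]$ and $[-n/4,n/2]$, and both arcs contain the block of $j$ when $|j|<m$. By domination, applied to each arc, we may assume that $Y$ is a two-sided walk. Let $J$ be the set of $j\in(-m,m)$ that satisfy (I) or (II).

Given the steps in a block, the parts of $Y$ that leave its two ends are walks. By Lemmas \ref{kac}(b) and \ref{frost}, the number of indices of type (I) in a block has $L^p$ norm at most $C\sqrt T$.

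Next let $l>j$. The vector $Y_l-z_j$ is the sum of the isotropic vector $Y_{j+1}-z_j$ and an independent vector. An isotropic vector of length $\lambda$ falls in a given ball of radius $\rho$ with probability at most $C\rho/\lambda$. As $E|\eta_j|^{-1}<\infty$, we get $P(|Y_l-z_j|\le T^{-5/2})\le CT^{-5/2}$. Outside this event, the edge $e_l$, whose direction is uniform and independent of $Y_l-z_j$, meets $B(z_j,T^{-5})$ with probability at most $CT^{-5}$. For $l<j$ the same argument applies to the reversed walk and the vector $Y_j-z_j$. Hence a block contains an index of type (II) with probability at most $CT^{-1/2}$, independently of the other blocks.

The $L^p$ norm of a binomial variable is at most $C_p$ times one plus its mean. Summing over the blocks, we find
\[
\|\#J\|_p\le C(mT^{-1/2}+T)\le CmT^{-1/2}.
\]
Lemma \ref{kac}(b), applied conditionally on $Y$, gives $\|N_m^*\|_p\le C\|\Lambda(J)\|_p$. We conclude by Lemma \ref{frost} with $\kappa=T^{-1/3}$.
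\end{proof}

Fix now a closed polygon $Y$. For a hinge $H$, let $H^\varphi-H^{\varphi'}$ be the closed quadrilateral that follows $H^\varphi$ and returns along $H^{\varphi'}$. Denote by $q(H)$ the probability that this quadrilateral is disjoint from $Y$ and has linking number $\pm1$ with $Y$, when $\varphi,\varphi'$ are independent uniform angles. By \eqref{lclt}, we can fix $M$ such that $p_M$ and $p_{M+1}$ are bounded below by a positive constant on $B(0,R+1)$.

\begin{lemma}\label{geom}
Suppose that $j$ is regular, and that $X$ is a walk with $|X_0-Y_j|\le1$. Then
\[
E[q(H_i)]\ge cT^{-56}\qquad\text{for }i=M,M+1,
\]
where $c>0$ does not depend on $Y$ or $T$.
\end{lemma}

\begin{proof}
Condition on the lengths $\rho,\rho'$ of the two edges of $H_i$, which lie in $[r_1,r_2]$ with a fixed positive probability. The hinge is then determined by its first vertex $x_0$ and the directions $w_1,w_2$ of its edges. These seven parameters have a density that is bounded below on $\{x_0\in B(Y_j,R)\}$.

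We first construct one suitable hinge. If a point $z$ is at distance at least $d$ from a segment, the directions of the lines through $z$ that come within $d'$ of the segment have measure at most $Cd'/d$. Indeed, they make an angle at most $Cd'/d$ with a plane containing $z$ and the segment.

Call an edge of $Y$ {\it near} if it meets $B(Y_j,R)$. There are at most $T$ of them. Let $w$ be the direction of $e_j$ and let $w^\perp$ be a unit vector orthogonal to $w$. By the previous observation, there is a direction $w_1$ within $\frac1{100}$ of $w^\perp$ such that the line $z_j+\RR w_1$ stays at distance at least $cT^{-6}$ from all near edges except $e_j$. Put $x_0=z_j-\rho w_1/2$ and $x_1=z_j+\rho w_1/2$. The point $x_1$ is at distance at least $cT^{-6}$ from all near edges, including $e_j$. So there is a direction $w_2$ within $\frac1{100}$ of $w$ such that $x_1+\RR w_2$ stays at distance at least $cT^{-7}$ from all of them. Put $x_2=x_1+\rho'w_2$ and $H=(x_0,x_1,x_2)$. Since $H\subset B(Y_j,R-1)$, it is at distance at least $1$ from the edges that are not near.

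When $H$ starts to rotate, the midpoint $z_j$ of its first edge moves with speed at least $c$ in a direction parallel to $w_1\times w_2$, and this vector is within $\frac1{100}$ of $w_1\times w$. Consider the signed distance between the line of $e_j$ and the line of the first edge of $H^\varphi$. It vanishes at $\varphi=0$, its derivative there has modulus at least $c$, and its second derivative is bounded in a fixed neighborhood of $0$.

Take $\varphi_0=c'T^{-7}$ with $c'$ small. The hinges $H^\varphi$, $|\varphi|\le\varphi_0$, sweep out a disc that $Y$ meets only at $z_j$, where it crosses transversally. Its boundary $H^{\varphi_0}-H^{-\varphi_0}$ therefore has linking number $\pm1$ with $Y$. This boundary is at distance at least $c\varphi_0$ from $Y$, so the linking number is unchanged when its vertices are moved by less than $c\varphi_0$.

By (P2), $E[q(H_i)]$ is the probability that $H_i-H_i^\varphi$ has linking number $\pm1$ with $Y$, where $\varphi$ is uniform. This happens whenever the seven parameters of $H_i$ are within $c''\varphi_0$ of those of $H^{\varphi_0}$ and $|\varphi+2\varphi_0|\le c''\varphi_0$, for a small $c''$. The probability of that event is at least $c\varphi_0^8$.
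\end{proof}

\begin{theorem}\label{local}
Suppose that $|y_n|=O(n^\gamma)$ for some $\gamma\in[0,\frac14)$, and let $\alpha$ be the intersection local time of two independent Brownian bridges with the same root. Then $E[\alpha^{-1/2}]<\infty$ and
\[
\sup_{k\in\mathbb Z}\left|n^{1/4}P(\Lk(X,Y)=k)-E\left[\frac1{\sqrt{2\pi\sigma^2\alpha}}\exp\Big(-\frac{k^2}{2\sigma^2\alpha\sqrt n}\Big)\right]\right|\to0 .
\]
\end{theorem}

\begin{proof}
The first two steps establish that, for every $b\in(0,1)$ and $0<|\theta|\le\pi$,
\begin{equation}\label{cf}
\big|E[e^{\ii\theta\Lk(X,Y)}]\big|\le C_b\,t^{-b},\qquad t=\min\Big(\theta^2\sqrt n,\ \frac{\sqrt n}{1+|y_n|}\Big).
\end{equation}
We may assume that $t$, and hence $n$, is large.

\medskip\noindent{\it Step 1.}
Let $\mathcal E$ be the set of even integers in $[0,n/2-2]$. Rotate the hinges $H_i$ of $X$, $i\in\mathcal E$, by independent uniform angles $\varphi_i$. By (P2), the law of $(X,Y)$ does not change. Given $(X,Y)$, formula \eqref{gauss} expresses the new linking number as a constant plus a sum of independent variables $\zeta_i(\varphi_i)$. Moreover $\zeta_i(\varphi)-\zeta_i(\varphi')=\Lk(H_i^\varphi-H_i^{\varphi'},Y)$ for almost all $\varphi,\varphi'$. Averaging over the angles,
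\[
\big|E_\varphi[e^{\ii\theta\zeta_i(\varphi)}]\big|^2\le1-(1-\cos\theta)q(H_i)\le e^{-\theta^2q(H_i)/5}.
\]
By domination, it follows that
\begin{equation}\label{dec}
\big|E[e^{\ii\theta\Lk(X,Y)}]\big|\le C\,E\Big[\exp\Big(-\frac{\theta^2}{10}\sum_{i\in\mathcal E}q(H_i)\Big)\Big].
\end{equation}
On the right side, and until the end of Step 2, $X$ is a walk from $0$ and $Y$ is still a polygon.

Condition on $Y$. Let $\tau_1$ be the first time at which $X$ is within distance $1$ of a vertex with regular index, and let $\tau_{l+1}$ be the first such time not smaller than $\tau_l+M+3$. Associate with $\tau_l$ the hinge whose index is the even one of $\tau_l+M$ and $\tau_l+M+1$. This hinge is completed by time $\tau_{l+1}$, and its index is in $\mathcal E$ if $\tau_l\le n/8$. Apply the strong Markov property and Lemma \ref{geom} at the times $\tau_1,\dots,\tau_K$, together with the bound $e^{-x}\le1-x/2$ on $[0,1]$. For every $K\ge1$, the right side of \eqref{dec} is at most
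\begin{equation}\label{two}
C\exp(-c\,\theta^2KT^{-56})+C\,P(\tau_K>n/8).
\end{equation}

\medskip\noindent{\it Step 2.}
Choose $\eps\in(0,1)$ with $(1-\eps)^2>b$, and take $L,m_*,u$ from Lemma \ref{scales} with exponent $1-\eps$. Set
\[
m_0=\lceil nt^{-2+2\eps}\rceil,\qquad T=\lfloor t^{\eps/58}\rfloor,\qquad K=\Big\lfloor\frac{u\sqrt{m_0}}{2T(M+3)}\Big\rfloor .
\]
The definition of $t$ gives $\sqrt{m_0}\ge(1+|y_n|)t^\eps$ and $\theta^2\sqrt{m_0}\ge t^\eps$. Thus $m_0\ge\max(m_*,T^{3/2},|y_n|^2)$, and the first term of \eqref{two} is at most $Ce^{-cT}$.

Let $m_k=L^{2k}m_0$, and let $\ell$ be the largest integer with $m_\ell\le n/8$. Then $L^\ell\ge ct^{1-\eps}$ and $\ell\le C\log t$. Suppose that for some $m\in\{m_1,\dots,m_\ell\}$,
\begin{equation}\label{good}
N_m\ge u\sqrt m\qquad\text{and}\qquad N_m^*\le u\sqrt m/2 .
\end{equation}
A point within distance $1$ of a vertex with regular index is within distance $1$ of at most $T$ vertices of $Y$. Hence $X_i$ is such a point for at least $u\sqrt m/(2T)$ indices $i<m$, and so $\tau_K\le m\le n/8$.

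We bound the probability that \eqref{good} fails for every $m$ by Lemma \ref{scales}, domination for $Y$, and Lemma \ref{irreg}. This gives
\[
P(\tau_K>n/8)\le Ct^{-(1-\eps)^2}+C_pT^{-p/6}\log t .
\]
Taking $p$ large, we obtain \eqref{cf}.

\medskip\noindent{\it Step 3.}
Let $\chi_n$ be the characteristic function of $n^{-1/4}\Lk(X,Y)$. By Theorem \ref{main}, it converges pointwise to $\chi(\lambda)=E[e^{-\lambda^2\sigma^2\alpha/2}]$. Choose $b\in(\frac12,1)$ with $b(\frac12-\gamma)>\frac14$. By \eqref{cf},
\[
|\chi_n(\lambda)|\le C\min(1,|\lambda|^{-2b})+Cn^{-b(1/2-\gamma)},\qquad|\lambda|\le\pi n^{1/4}.
\]
In particular $\chi$ is integrable, which means that $E[\alpha^{-1/2}]<\infty$. The first term of the bound is integrable on $\RR$, and the integral of the second over $|\lambda|\le\pi n^{1/4}$ tends to zero. Therefore $\chi_n\mathbf 1_{\{|\lambda|\le\pi n^{1/4}\}}\to\chi$ in $L^1(\RR)$. Since the linking number is an integer,
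\[
n^{1/4}P(\Lk(X,Y)=k)=\frac1{2\pi}\int_{|\lambda|\le\pi n^{1/4}}e^{-\ii\lambda kn^{-1/4}}\chi_n(\lambda)\,d\lambda .
\]
Replacing the right side by the corresponding integral of $\chi$ over $\RR$ produces an error that tends to zero uniformly in $k$. By Fubini's theorem, the resulting expression is the expectation in the statement.
\end{proof}

\medskip\noindent{\bf Remark 1.}
For $a=0$, an elementary integration gives
\[
E[\alpha]=(2\pi)^{-3/2}\int_{[-1/2,1/2]^2}\big(\tfrac12-s^2-t^2\big)^{-3/2}ds\,dt=\pi^{-1/2}.
\]
For two tethered equilateral polygons, Theorem \ref{main} thus yields
\[
E[\Lk(X,Y)^2]\sim\frac{47\sqrt3}{60\,\pi^{3/2}}\,\sqrt n\approx0.244\,\sqrt n,
\]
which proves the square root law of \cite{Ma} and identifies its constant.

\medskip\noindent{\bf Remark 2.}
Theorem \ref{main} implies that, for every bounded continuous functional $\Psi$,
\[
E\big[\Psi(X^n,Y^n)\,e^{\ii\lambda n^{-1/4}\Lk(X,Y)}\big]\to E\big[\Psi(\beta,\beta')\,e^{-\lambda^2\sigma^2\alpha/2}\big].
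\]
So the oscillating weight by which a linking constraint is imposed in the field-theoretic approach becomes, in the limit, a repulsive contact interaction between the two loops. Our proofs use isotropy and the independence of the steps before conditioning. They do not cover lattice or self-avoiding polygons.

\end{document}
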